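\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}{\mbox{\raisebox{-0.05cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}} % branching recurrence
\newcommand{\cost}{\mbox{\raisebox{0.12cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.02cm}{\tiny $\mid$}\hspace{2pt}}} % its dual
\newcommand{\pst}{\mbox{\raisebox{-0.01cm}{\scriptsize $\wedge$}\hspace{-4pt}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}} % parallel recurrence
\newcommand{\pcost}{\mbox{\raisebox{0.12cm}{\scriptsize $\vee$}\hspace{-4pt}\raisebox{0.02cm}{\tiny $\mid$}\hspace{2pt}}} % its dual
\newcommand{\nm}[1]{\mathit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newenvironment{definition}{\begin{defn}\rm}{\end{defn}}
\newenvironment{example}{\begin{exam}\rm}{\end{exam}}
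\newenvironment{proof}{\noindent{\bf Proof.} }{\ $\Box$\medskip}

\title{The limits of cirquent calculus:\\ undecidability and non-axiomatizability\\ in propositional computability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far the completeness theorem for the cirquent calculus system {\bf CL5} can be extended. That theorem covers the $(\neg,\wedge,\vee)$-fragment of computability logic, and its known extensions add either the choice connectives or branching recurrence. We show that, among the fragments obtained by adding choice connectives, branching recurrence and parallel recurrence, no other is recursively axiomatizable. The logic of parallel recurrence is $\Pi^1_1$-complete, with or without the choice connectives. The logic of branching recurrence together with the choice connectives is $\Pi^1_1$-hard. The logic of branching recurrence alone, which is axiomatized by {\bf CL15}, is undecidable. In fact, it is undecidable whether {\bf CL5} proves $E\vee F\vee\ldots\vee F$ for some number of copies of $F$. The proofs are carried out in abstract resource semantics.
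\end{abstract}

\section{Introduction}

This paper determines how far the completeness theorem for the cirquent calculus system {\bf CL5} can be extended within the propositional language of {\em computability logic} (CL). Formulas of CL stand for games between a machine and its environment. A formula is {\em valid} when a single machine wins it whatever games its atoms stand for. In \cite{Cirq}, Japaridze proved that a $(\neg,\wedge,\vee)$-formula is valid iff it is provable in {\bf CL5}, and iff it is trivial in {\em abstract resource semantics}. Triviality means that occurrences of opposite literals can be paired off so that the formula is true whenever each pair has a true member. The same paper proposed to extend cirquent calculus to richer fragments of CL. The propositional operators that it named for this purpose are the {\em choice connectives} $\sqcap,\sqcup$, the {\em branching recurrences} $\st,\cost$ and the {\em parallel recurrences} $\pst,\pcost$.

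Much of this program has been carried out. Xu and Liu \cite{CL6} added elementary atoms to {\bf CL5}, and Bauer \cite{Bauer} showed that {\bf CL5} is $\Sigma^p_2$-complete. Japaridze axiomatized the $(\neg,\wedge,\vee,\st,\cost)$-fragment by the system {\bf CL15} \cite{Tam1,Tam2}, and the $(\neg,\wedge,\vee,\sqcap,\sqcup)$-fragment by the system {\bf CL18} \cite{CL18}. These two are the strongest extensions known to us. Mezhirov and Vereshchagin \cite{MV} carried abstract resource semantics over to choice and recurrence operators. The two kinds of recurrence are known to validate different principles \cite{Sep,XL}.

Three questions have remained. The first is whether {\bf CL15} is decidable. The second, recorded in \cite{XL}, is whether the valid principles of parallel recurrence are recursively enumerable. The third is whether {\bf CL15} and {\bf CL18} have a common complete extension. We answer all three in the negative. The resulting picture is as follows, with the last three rows being new.

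\begin{center}
\begin{tabular}{l|l}
{\em Operators added to $\neg,\wedge,\vee$} & {\em The set of valid formulas}\\ \hline
none; or choice & decidable \cite{Cirq,CL2}\\
branching & $\Sigma^0_1$-complete\\
parallel; or parallel and choice & $\Pi^1_1$-complete\\
branching, together with choice or parallel or both & $\Pi^1_1$-hard
\end{tabular}
\end{center}

Thus {\bf CL15} and {\bf CL18} axiomatize exactly the maximal axiomatizable fragments of this family. For each of the five fragments in the last two rows, no system with mechanically checkable proofs is sound and complete, whatever form its cirquents take. Affine logic, by contrast, stays decidable when both additives and exponentials are present \cite{Kop}. We should point out that the thesis \cite{Spa} proposes a decidability proof for {\bf CL15}, based on restricting contraction. Theorem \ref{thA} below is incompatible with that proposal.

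The idea of the proofs is to regard a recurrence as an unlimited supply of parts, which the machine wires into a network by its copycat routines. We design the parts so that the environment can exploit any wiring other than a correct copy of the natural numbers, and on a correct copy can win only by exhibiting an infinite run of a given program. Two difficulties are specific to CL. A formula, unlike a cirquent, cannot use one occurrence of a literal in two places; this is overcome in Section \ref{sshare}. And the logic of branching recurrence is recursively enumerable, so that recurrence alone cannot play the role that $\pst$ plays in our construction. Section \ref{sbr} shows that, with the help of choices, it can.

Some of our tools are borrowed. Reading a pairing of literals off a play in which the environment makes fresh moves everywhere is the method of \cite{Bla,MV,Tam2}, and Lemmas \ref{lint} and \ref{llab} and the upper bound in Theorem \ref{thB} are adaptations of it. The coding of registers by prime powers is Minsky's \cite{Min}. The use of unbounded guesses to reach $\Pi^1_1$ is familiar from \cite{AP}. Undecidability through locally checked computations appears, for instance, in \cite{NS}, and the auxiliary atoms of Section \ref{sshare} are in the style of Tseitin \cite{Tse}.

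\section{Formulas and plays}\label{splay}

{\bf Formulas} are built from literals $P,\neg P$ by means of the dual pairs of operators $\wedge,\vee$; $\sqcap,\sqcup$; $\st,\cost$; $\pst,\pcost$. Negations of compound formulas are abbreviations given by De Morgan's laws. A {\bf CL5-formula} is one built with $\wedge,\vee$ only. An {\bf oliteral} is an occurrence of a literal. An interpretation sends each atom to a static game. A {\bf solution} of $F$ is a machine that wins $F$ under every interpretation, and $F$ is {\bf valid} iff it has a solution. This is the {\em uniform} validity of \cite{Tam1,XL}, whose definitions of the recurrences we follow. We rely on the following known results.

\begin{fact}\label{known}
\begin{enumerate}
\item {\rm\cite{Cirq}} A {\bf CL5}-formula is provable in {\bf CL5} iff it is valid, and iff there are disjoint pairs of its opposite oliterals such that the formula is true under every assignment of truth values to oliterals that makes at least one member of each pair true.
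\item {\rm\cite{Tam1,Tam2}} A $(\neg,\wedge,\vee,\st,\cost)$-formula is provable in {\bf CL15} iff it is valid.
\item {\rm\cite{Fin}} Validity is closed under modus ponens and under prefixing $\st$. All theorems of affine logic, with $\st,\cost$ as exponentials, are valid. Hence $\wedge,\vee,\st,\cost$ are monotone with respect to valid implication.
\item {\rm(Japaridze; see \cite{XL})} $\st F\rightarrow\pst F$ is valid.
\end{enumerate}
\end{fact}

We describe a play of a formula $\neg\Theta$ in terms of $\Theta$, which the environment defends and the machine attacks. The environment thus makes the choices in the $\sqcup$-subformulas of $\Theta$, and the machine in the $\sqcap$-subformulas. In $\pst A$ and $\pcost A$, {\bf copies} of $A$ indexed by numbers are played in parallel. In $\st A$ and $\cost A$, the game $A$ is played in {\bf threads} indexed by infinite bit strings. A move there is made at a finite string $w$, and counts as made in all threads extending $w$.

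Call a component of $\Theta$ {\bf true} in a play iff the environment wins it. Then $\wedge,\pst,\st$ act as conjunctions over the components, copies or threads, and $\vee,\pcost,\cost$ as disjunctions. A resolved choice has the value of the chosen component. An unresolved $\sqcap$ is true, and an unresolved $\sqcup$ is false. The machine wins iff $\Theta$ is false.

A {\bf unit} is an oliteral of $\Theta$ together with a copy or thread for each recurrence operator above it. An {\bf address} of the unit is obtained by shortening these threads to finite strings. A unit is {\bf reached} iff all choices above it have been resolved in its favor. We give the units of each oliteral the product topology, with threads ranging over Cantor space, and regard different oliterals as disjoint open pieces.

A play is {\bf admissible} iff the environment moves legally, under the assumption that all runs of atoms are legal. For a unit $a$, let $E(a)$ and $M(a)$ be the sets of moves made in $a$ by the environment and by the machine. Two reached units $a,b$ with opposite literals are {\bf mates} iff $M(a)=E(b)$ and $M(b)=E(a)$.

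We divide the atoms of $\Theta$ into {\bf wire atoms} and {\bf signal atoms}. A {\bf valuation} assigns truth values to the signal atoms. Given a play, a valuation and a set of units of wire atoms {\bf make $\Theta$ true} iff $\Theta$ evaluates to true when the signal literals follow the valuation and exactly the wire units in the set are counted true.

\begin{lemma}\label{lint}
In an admissible play of a solution of $\neg\Theta$, no valuation and no set of reached wire units containing no two mates make $\Theta$ true.
\end{lemma}

\begin{proof}
Suppose a valuation and a set $C$ do. Interpret every atom as a game in which all runs are legal. Let a signal atom be always won by $\top$ if it is true in the valuation, and always won by $\bot$ otherwise. Let a run of a wire atom $P$ be won by $\top$ iff the sets of moves of $\top$ and $\bot$ in it are $E(a)$ and $M(a)$, respectively, for some $a\in C$ with literal $P$. These games are static, as their winners do not depend on the order of moves. Positive units in $C$ are now true. So is a negative unit $b\in C$, for otherwise $(M(b),E(b))=(E(a),M(a))$ for an opposite $a\in C$, and $a,b$ would be mates. By monotonicity $\Theta$ is true, so the machine loses.
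\end{proof}

Assume no wire atom is in the scope of a choice connective. A {\bf labeling play} is an admissible play in which, for every wire oliteral and every address for it, the environment makes one move at that address, namely a numeral coding the oliteral and the address. We call this numeral a {\bf label}. The environment's only other moves are choices.

\begin{lemma}\label{llab}
In a labeling play, a wire unit has at most one mate. If wire units $a_t$ converge to $a$, and $a_t,a$ have mates $b_t,b$, then the $b_t$ converge to $b$.
\end{lemma}

\begin{proof}
The set $E(b)$ determines $b$, which gives the first claim. For the second, let $\ell$ be the label of an address $w$ of $b$. Then $\ell\in E(b)=M(a)$, so the machine made the move $\ell$ at some address of $a$. For large $t$ this is also an address of $a_t$, so $\ell\in M(a_t)=E(b_t)$. Hence $b_t$ has the same oliteral as $b$ and has the address $w$.
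\end{proof}

Our winning strategies use the standard copycat technique. To {\bf synchronize} two opposite units is to copy into each of them, in order, the moves made by the environment in the other. Since the games are static, the copied moves are legal if the originals are, and the two units cannot both be true. This remains so if the copying starts late and catches up. We apply it to units that have no thread coordinate, and also to pairs of oliterals that have exactly one, all copy indices being fixed. In the latter case, to synchronize {\bf on $w$} is to synchronize thread $y$ of one oliteral with thread $y$ of the other for all $y$ extending $w$. This is done by copying a move made at a string $v$ comparable with $w$ at the longer of $v,w$. A machine can carry out any effectively generated list of such tasks in which no unit is involved twice.

\section{Kits and networks}\label{skit}

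We first work with arbitrary monotone combinations of literals, which are the abstract resources of \cite{Cirq}. Formulas return in Section \ref{sshare}.

\begin{definition}
A {\bf kit} consists of finitely many {\bf modes}, {\bf parts} and {\bf sorts}. There is at least one mode, a distinguished part called the {\bf head}, and at least one other part.

A part has a nonempty finite set of {\bf ports}, each marked with a literal. For each mode it has a {\bf condition}, which is a monotone Boolean function of its ports, true when all ports are true.

A sort is a pair $(Z,X)$ of atoms, with different sorts having different atoms. No port of a part is marked $\neg Z$ or $X$. To each sort corresponds an {\bf $\omega$-part}, which has one port $\neg Z$ and infinitely many ports $X$. Its condition, in all modes, is the disjunction of its ports.

A kit is {\bf finitary} if it has no sorts, and {\bf infinitary} otherwise.
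\end{definition}

\begin{definition}
A {\bf network} for a kit is a set, of any cardinality, of copies of parts ({\bf nodes}) and of $\omega$-parts ({\bf $\omega$-nodes}), exactly one of them a copy of the head, together with a set of disjoint pairs of ports with opposite literals. The members of a pair are called {\bf mates}.

A {\bf situation} is a mode together with a set of {\bf claimed} ports containing no two mates. It is {\bf satisfying} iff the conditions of all nodes and $\omega$-nodes hold when exactly the claimed ports are true.

An $\omega$-node is {\bf active} iff its port $\neg Z$ is not claimed. A situation is {\bf tame} iff, for each sort, either at most one $\omega$-node of that sort is active, or all $X$-ports of all active $\omega$-nodes of that sort have mates.

A kit is {\bf robust} iff each of its networks has a tame satisfying situation. It is {\bf fragile} iff some computable network, finite if the kit is finitary, has no satisfying situation.
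\end{definition}

The machine will be the one who builds the network, and the environment the one who looks for a satisfying situation. Tameness matters only in Section \ref{sbr}.

\begin{example}
Let the head have the condition $P\wedge Q$, and the only other part the condition $\neg P\vee\neg Q$. A network has no satisfying situation exactly when the two ports of the head have their mates in one and the same node. So conditions can test whether two wires end at the same place.
\end{example}

Our first use of such tests is to force nodes into a row. A {\bf plug} is a set of ports of a part. Two plugs in a network are {\bf joined} iff every port of each has its mate in the other. Suppose every part has an upper plug $\nm{Up}$ and a lower plug $\nm{Dn}$, all of the same size, except that in the infinitary case the head has no lower plug. Suppose the atoms of these plugs occur only positively in upper plugs, only negatively in lower plugs, and nowhere else. A {\bf spine mode} is a mode whose conditions are
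\[
T\wedge\bigvee\nm{Up}\ \ \mbox{for the head},\qquad
\Bigl(E\wedge\bigvee\nm{Up}\Bigr)\vee\bigwedge\nm{Dn}\ \ \mbox{for the other parts}.
\]
In the finitary case $T$ is $\bigwedge\nm{Dn}$ and $E$ is the constant true. In the infinitary case there is a designated {\bf entry sort} $(Z,X)$. Here $T$ is a port $Z$ of the head, $E$ is a port $\neg X$ called the {\bf entry port}, and no other ports of parts carry these atoms.

A {\bf spine} of a network is a sequence $v_0,v_1,\ldots$ of distinct nodes, starting with the head, in which $\nm{Up}$ of each node is joined to $\nm{Dn}$ of the next. In the finitary case the sequence is required to be finite, with $\nm{Up}$ of the last node joined to $\nm{Dn}$ of the head. In the infinitary case it is required to be infinite, and the port $T$ must have its mate in an $\omega$-node all of whose $X$-ports have their mates on the spine. That $\omega$-node is called the {\bf entry node}.

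\begin{lemma}\label{lspine}
A network with a spine has no satisfying situation in the spine mode. A network without a spine has a tame one.
\end{lemma}

\begin{proof}
Suppose there is a spine and a satisfying situation. As $T$ holds, in the finitary case the last node claims nothing in $\nm{Up}$, and in the infinitary case some $v_j$ with $j>0$ does not claim its entry port. A node other than the head that is in either position claims all of $\nm{Dn}$, so its predecessor claims nothing in $\nm{Up}$. Going down, we find that the head claims nothing in $\nm{Up}$, a contradiction.

Now suppose there is no tame satisfying situation in the spine mode. To {\em complete} a set of claims, add every entry port, every port of an upper plug and every $\neg Z$-port of an $\omega$-node, unless its mate is already claimed.

In the infinitary case, claim $T$. It has a mate, for otherwise completing would give a tame satisfying situation. Claim any $X$-port $x$ of the $\omega$-node containing that mate. For the same reason $x$ has a mate, which is the entry port of some node $u_0$. In the finitary case let $u_0$ be the head.

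Let $u_{j+1}$ be the node whose $\nm{Up}$ is joined to $\nm{Dn}$ of $u_j$, for as long as there is one. Suppose no $u_{j+1}$ is the head. Let every $u_j$ claim its whole $\nm{Dn}$, and complete. Consider a node left with nothing in $\nm{Up}$. Either one of its upper ports has its mate in a claimed lower plug that is joined, or all of them have their mates in the lower plug of the last $u_j$. As the plugs have equal sizes, in both cases the node is some $u_{j+1}$. So the situation is satisfying. It is also tame, as at most one $\omega$-node is active.

Hence the sequence arrives at the head. In the finitary case this gives a spine. In the infinitary case, for every $x$ the node $u_0$ lies on the unique maximal sequence of joined nodes going up from the head. Different $x$ give different $u_0$, so this sequence is infinite and is a spine.
\end{proof}

\section{Programs as kits}\label{sprog}

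A {\bf program} has finitely many states, each carrying one of the instructions below, where $p$ is a prime. It acts on a positive integer $n$, and starts in state $q_0$ with $n=1$.
\begin{description}
\item[(I1)] Replace $n$ by $pn$ and go to $q'$.
\item[(I2)] If $p$ divides $n$, replace $n$ by $n/p$ and go to $q'$; otherwise go to $q''$.
\item[(I3)] Halt.
\item[(I4)] Replace $n$ by $2^jn$ for an arbitrary $j\geq 0$, and go to $q'$.
\end{description}
We require that at most one state carries (I4), and that it is only ever reached with odd $n$. A program is {\bf deterministic} iff it does not use (I4). It {\bf terminates} iff all of its runs are finite.

These are register machines, with the registers kept in the exponents of $n$. So termination of deterministic programs is $\Sigma^0_1$-complete \cite{Min}. Termination of arbitrary programs is $\Pi^1_1$-hard. Indeed, given a primitive recursive tree of sequences of numbers, one can write a program that repeatedly guesses a number into an emptied register, appends it to a stored sequence, and halts when the sequence leaves the tree. It terminates iff the tree is well-founded, and well-foundedness is $\Pi^1_1$-complete \cite{Rog}.

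Fix a program $\Pi$. Let $m$ be the product of $2$ and the odd primes mentioned in $\Pi$, and let $p$ range over the prime factors of $m$. We define a kit $K(\Pi)$, which is finitary iff $\Pi$ is deterministic. Its nodes are meant to represent the numbers $0,1,2,\ldots$, the head being $0$.

\subsection{The parts}

Besides the head, which is assigned the residue $0$, there is one part for each residue $\rho$ modulo $m$. The parts have plugs $\nm{Up}$ and $\nm{Dn}$ as in Section \ref{skit}. Each part other than the head also has a plug $\nm{Mul}_p$ for every $p$, and a plug $\nm{Div}_p$ for every $p$ dividing $\rho$.

A {\em cable} is a set of fresh atoms, occurring positively in one kind of plug and negatively in another. For each $\rho$ there is a cable for $\nm{Up}$ of residue $\rho$ and $\nm{Dn}$ of residue $\rho+1$. For each $p$ there is a cable for $\nm{Div}_p$ and $\nm{Mul}_p$. The modes below mention finitely many {\bf tokens}. Every cable has two atoms for each token, one for each direction. The cables for $\nm{Up}$ and $\nm{Dn}$ have one more atom, whose ports are called {\bf wake ports}.

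A node {\bf sends} a token through a plug by claiming its port for that token in the outgoing direction. It {\bf receives} a token by failing to claim a port for that token in the incoming direction. So a token sent through a joined plug is received at the other end.

In the infinitary case there is an entry sort, with ports as in Section \ref{skit}, and a {\bf guess sort} $(Z',X')$. Each part of odd residue has a {\bf guess port} $Z'$, and each part other than the head has a {\bf landing port} $\neg X'$.

\subsection{The modes}

Mode 1 is the spine mode. In Modes 2--4, a node other than the head is satisfied if it claims its lower wake port, in which case we call it {\bf asleep}. The only other way for a node to be satisfied is to claim its upper wake port and to choose a set of tokens to {\bf hold}, including all tokens it receives, so that the demands listed below are met. A token for which a mode makes no provision at a given node may not be held there. Claiming more ports never hurts, so these conditions are monotone.

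In Modes 2 and 3 the head must launch a token called the {\bf scout}. In the finitary case it does so by sending the scout down. In the infinitary case it claims $T$, and any node that fails to claim its entry port must hold the scout. The head may not hold the scout. Any other node holding it must either send it down or {\bf inspect}.

\medskip\noindent{\bf Mode 2.} Tokens are sent and received only through $\nm{Up}$ and $\nm{Dn}$. To inspect is to claim the whole of one plug $\nm{Div}_p$. Every node must claim at least one port in each of its plugs $\nm{Mul}_p$.

\medskip\noindent{\bf Mode 3.} Two tokens, {\em left} and {\em right}, may be held without further action, but no node may hold both. A node can inspect in either of two ways.
\begin{itemize}
\item For some $p$ dividing its residue, it starts two tokens on the following routes, each stage of a route being a separate token. The first goes through $\nm{Div}_p$, then one step down, and becomes {\em left}. The second goes $p$ steps down, then through $\nm{Div}_p$ unless it is at the head, and becomes {\em right}.
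\item It claims its guess port and holds {\em left}.
\end{itemize}
A node that fails to claim its landing port must hold a token $c$. A node holding $c$ must send it through $\nm{Div}_2$ if its residue is even, and must hold {\em right} if its residue is odd.

\medskip\noindent{\bf Mode 4.} The states of $\Pi$ are tokens, and the head must send $q_0$ up. A node other than the head that holds a state must act on its instruction. For (I1), it sends $q'$ through $\nm{Mul}_p$. For (I2), it sends $q'$ through $\nm{Div}_p$ if $p$ divides its residue, and holds $q''$ otherwise. A state carrying (I3) may not be held. For (I4), the node claims its guess port. A node that fails to claim its landing port must hold a token $d$. A node holding $d$ must either hold the state $q'$ named in (I4), or send $d$ through $\nm{Div}_2$.

\begin{lemma}\label{lprog}
If $\Pi$ terminates, then $K(\Pi)$ is fragile. Otherwise $K(\Pi)$ is robust.
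\end{lemma}

\begin{proof}
Suppose $\Pi$ terminates. Take a spine $0,1,2,\ldots$ with the proper residues. In the finitary case let its length be a multiple of $m$ exceeding all values in the run of $\Pi$. Join $\nm{Div}_p$ of each positive multiple $n$ of $p$ to $\nm{Mul}_p$ of $n/p$. In the infinitary case, pair the $X$-ports of the entry node with the entry ports of $1,2,\ldots$. Also attach to the guess port of each odd $n$ an $\omega$-node whose $X'$-ports are paired with the landing ports of $n,2n,4n,\ldots$.

Suppose this network has a satisfying situation. By Lemma \ref{lspine} its mode is not Mode 1. By induction along the spine, no node is asleep. In Modes 2 and 3 some node holds the scout, and the least such node $n$ is positive and inspects. In Mode 2 this leaves node $n/p$ with nothing in $\nm{Mul}_p$. In Mode 3, the first kind of inspection brings both {\em left} and {\em right} to $n/p-1$. The second kind puts $c$ at some $2^jn$, from where it descends to $n$ and becomes {\em right}, while $n$ holds {\em left}. In Mode 4, node $1$ holds $q_0$. Whenever a node $n$ holds $q$ for a reachable configuration $(q,n)$, some node $n'$ holds $q'$ for a successor configuration $(q',n')$. For (I4) this is because $d$ appears at some $2^jn$ and can be halved at most $j$ times. So $\Pi$ has an infinite run. Every case is contradictory, and the kit is fragile.

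Now suppose $\Pi$ has an infinite run, and, for a contradiction, that some network has no tame satisfying situation. By Lemma \ref{lspine} it has a spine. We write $n$ for its node $v_n$. Because of the cables, this node has residue $n$ modulo $m$.

We describe situations by the actions taken in them, with the following defaults. Nodes off the spine claim their lower wake ports and nothing else. Spine nodes claim their upper wake ports. Spine nodes also claim their incoming token ports, entry ports and landing ports, and $\omega$-nodes claim their $\neg Z$- or $\neg Z'$-ports, unless an action has claimed the mate. In Mode 2 the same default applies to all ports of the plugs $\nm{Mul}_p$ on the spine. So claiming a port that has no mate, or whose mate belongs to a node off the spine, creates no further obligation.

The scout can be brought to any spine node $n>0$. It is sent down from the top in the finitary case, and from an entry port at or above $n$ in the infinitary case. In the situations that we use in Modes 2 and 3, only this $n$ inspects. At most one $\omega$-node of each sort is active in them, so they are tame.

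Let $n>0$ be a multiple of $p$. Inspection at $n$ in Mode 2 is satisfying unless $\nm{Div}_p$ of $n$ is joined to $\nm{Mul}_p$ of a spine node. So it is joined to such a node, say $f_p(n)>0$. Inspection at $n$ in Mode 3 is then satisfying unless the two routes end at the same node. Hence $f_p(p)-1=0$, and $f_p(n)-1=f_p(n-p)$ for $n>p$. It follows that $f_p(n)=n/p$.

In the infinitary case let $n$ be odd, and use the second kind of inspection at $n$. It is satisfying if the guess port of $n$ has no mate. So an $\omega$-node is attached there, and we may let it claim any one of its $X'$-ports. The situation is satisfying unless that port has its mate in a spine node whose odd part is $n$. Different ports have their mates in different nodes. Thus all $X'$-ports of this $\omega$-node have mates, and these lie in nodes $2^jn$ with unboundedly large $j$.

Finally, in Mode 4, let node $n$ hold $q$ for each configuration $(q,n)$ of the infinite run, and let it act accordingly. For a step of (I4) from $n$ to $2^jn$, claim an $X'$-port leading to $2^kn$ with $k\geq j$, and pass $d$ from there to $2^jn$. In the finitary case a multiplication may lead beyond the end of the spine. The port then claimed in $\nm{Mul}_p$ has no mate on the spine, and we stop following the run at that point. The resulting situation is satisfying. It is tame by the previous paragraph. This is the desired contradiction.
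\end{proof}

\section{Eliminating sharing}\label{sshare}

The conditions of $K(\Pi)$ use one port in many places. A cirquent can do this, but a formula cannot, because two occurrences of a literal are two ports, which the machine may wire differently. Call a kit {\bf read-once} iff each part has a {\bf template}, that is, an $(\wedge,\vee)$-combination in which each of its ports occurs exactly once, and from which its condition in every mode is obtained by replacing some ports with constants.

We simulate sharing by wires that run from a node to itself, and add modes that expose any node in which such a wire has been diverted.

\begin{lemma}\label{lshare}
From a kit $K$ one can compute a read-once kit $K'$ which is finitary iff $K$ is, is fragile if $K$ is, and is robust if $K$ is.
\end{lemma}

\begin{proof}
Consider a part of $K$. Write its condition in each mode as a conjunction of nonempty disjunctions of ports ({\em clauses}), regarding clauses of different modes as different. Add a dummy clause that contains all ports and belongs to no mode. For each clause $c$ and each port $a\in c$, take a fresh atom $W_{a,c}$ and two new ports $W_{a,c}$ and $\neg W_{a,c}$. Let
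\[
I\ =\ \bigwedge_c\ \bigvee_{a\in c}W_{a,c}\ \ \wedge\ \ \bigwedge_a\Bigl(a\vee\bigwedge_{c\ni a}\neg W_{a,c}\Bigr).
\]
Each port occurs once in $I$. For a mode $\mu$ of $K$, let $I_\mu$ result from $I$ by replacing with true all positive ports $W_{a,c}$ of the clauses not belonging to $\mu$.

Call a node {\em closed} iff each of its ports $W_{a,c}$ is the mate of its own $\neg W_{a,c}$. In a closed node, a set of claims on the old ports extends to claims satisfying $I_\mu$ iff it satisfies the old condition in mode $\mu$. For ``if'', claim $W_{a,c}$ when $a$ is claimed and $\neg W_{a,c}$ when it is not. For ``only if'', each clause $c$ of $\mu$ has a claimed $W_{a,c}$, so $\neg W_{a,c}$ is not claimed, and so $a$ is.

For each new atom $W$, let $I_W$ be $W\wedge\neg W$ in the part to which $W$ belongs, and false in the other parts. This, too, is obtained from $I$ by replacing ports with constants, because the two ports of $W$ lie in different conjuncts of $I$.

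Take fresh atoms $A,B$ and plugs $\nm{Up}=\{A,B\}$ and $\nm{Dn}=\{\neg A,\neg B\}$. In the infinitary case add a fresh entry sort. With $T$ and $E$ as in Section \ref{skit}, the templates of $K'$ are
\[
T\wedge\bigl(A\vee(B\wedge I)\bigr)\ \ \mbox{for the head},\qquad
\bigl(E\wedge(A\vee(B\wedge I))\bigr)\vee(\neg A\wedge\neg B)\ \ \mbox{for the others}.
\]
The modes of $K'$ are as follows.
\begin{itemize}
\item The spine mode, obtained by making $I$ true.
\item For each $W$, a {\em test mode}, obtained by making $B,\neg B$ true and turning $I$ into $I_W$. Its conditions are $T\wedge(A\vee I_W)$ for the head and $(E\wedge(A\vee I_W))\vee\neg A$ for the others. In the finitary case $T$ has become $\neg A$.
\item For each mode $\mu$ of $K$, a {\em work mode}, obtained by making $T,E,\neg A$ true and $A$ false, and turning $I$ into $I_\mu$. Its conditions are $B\wedge I_\mu$ for the head and $(B\wedge I_\mu)\vee\neg B$ for the others.
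\end{itemize}

Suppose $K$ is fragile, and take a network witnessing this. In the infinitary case we may assume that it has infinitely many nodes, by adding isolated ones. Close all nodes and arrange them into a spine. The spine mode has no satisfying situation by Lemma \ref{lspine}. In a test mode no $I_W$ can hold, so the argument of that lemma applies with the plugs $\{A\}$ and $\{\neg A\}$. In a work mode, by induction along the spine, every node satisfies $B\wedge I_\mu$, which would yield a satisfying situation for the original network. So $K'$ is fragile.

Suppose $K$ is robust, and some network for $K'$ has no tame satisfying situation. By Lemma \ref{lspine} it has a spine $v_0,v_1,\ldots$. We claim that every $v_n$ is closed. Suppose its ports $W$ and $\neg W$ are not mates, and use the test mode for $W$. Let the head claim $T$. In the finitary case let $v_j$ be the last node. In the infinitary case let the entry node claim a port whose mate is in some $v_j$ with $j>n$. Let $v_j,\ldots,v_{n+1}$ claim $\neg A$, and let $v_n$ claim $W$, $\neg W$ and its entry port, if it has one. All remaining nodes claim $A$ and their entry ports, and all remaining $\omega$-nodes are inactive. This is a tame satisfying situation, which proves the claim.

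The spine nodes and the $\omega$-nodes of the old sorts, with the pairs of old ports that lie among them, form a network for $K$. It has a tame satisfying situation, in some mode $\mu$. Pass to the work mode for $\mu$. Extend the claims of each spine node so that it satisfies $B\wedge I_\mu$. Let the other nodes claim only $\neg B$, and let the $\omega$-nodes of the new sort be inactive. This situation is satisfying and tame, a contradiction.
\end{proof}

\section{Branching or parallel recurrence}\label{sone}

Let $K$ be a read-once kit. Its atoms will be our wire atoms. Take enough fresh signal atoms, and fix a map from their valuations onto the modes. In each template replace every port $L$ by $(L\wedge\alpha)\vee\beta$, where $\alpha,\beta$ are {\bf CL5}-formulas in the signal atoms. Here $\alpha$ is true iff the mode does not replace $L$ with false, and $\beta$ is true iff it replaces $L$ with true. Under each valuation, the resulting formula expresses the condition of the part in the corresponding mode. Let $H$ be the formula so obtained for the head, and $G$ the conjunction of the formulas for the other parts.

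With $P$ ranging over the signal atoms and $(Z,X)$ over the sorts, we define, for finitary and infinitary $K$ respectively,
\begin{align*}
\Theta_{\rm fin}&=H\wedge\bigwedge_P(P\vee\neg P)\wedge\st\Bigl(G\wedge\bigwedge_P\bigl((\neg P\vee(P\wedge P))\wedge(P\vee(\neg P\wedge\neg P))\bigr)\Bigr),\\
\Theta_{\rm par}&=H\wedge\bigwedge_P(\pst P\vee\pst\neg P)\wedge\pst\Bigl(G\wedge\bigwedge_{(Z,X)}(\neg Z\vee\pcost X)\Bigr).
\end{align*}

\begin{lemma}\label{lrob}
If $K$ is robust, then $\neg\Theta_{\rm fin}$, respectively $\neg\Theta_{\rm par}$, is not valid.
\end{lemma}

\begin{proof}
Consider a labeling play of a supposed solution. By Lemma \ref{llab}, the wire units with their mates form a network for $K$. Its head is $H$, and it has a copy of every other part and $\omega$-part in each thread or copy of the last conjunct. Take a satisfying situation, and a valuation corresponding to its mode. The conjuncts containing only signal atoms are true under any valuation. So the whole formula is made true, contrary to Lemma \ref{lint}.
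\end{proof}

\begin{theorem}\label{thA}
The following problems about {\bf CL5}-formulas $E,F$ are $\Sigma^0_1$-complete.
\begin{enumerate}
\item Does {\bf CL5} prove $E\vee F\vee\ldots\vee F$ for some number of copies of $F$?
\item Does {\bf CL15} prove $E\vee\cost F$?
\end{enumerate}
Hence the set of valid $(\neg,\wedge,\vee,\st,\cost)$-formulas is $\Sigma^0_1$-complete, and {\bf CL15} is undecidable.
\end{theorem}

\begin{proof}
Provability is a $\Sigma^0_1$ property. Given a deterministic program $\Pi$, form the read-once kit $K=K(\Pi)'$ of Lemmas \ref{lprog} and \ref{lshare}, and write $\neg\Theta_{\rm fin}$ as $E\vee\cost F$. By Fact \ref{known}, a positive answer to the first question implies that $E\vee\cost F$ is valid, which is equivalent to a positive answer to the second. So if $\Pi$ does not terminate, both answers are negative by Lemma \ref{lrob}.

Suppose $\Pi$ terminates, and take a finite network for $K$ with no satisfying situation. In $\neg E\wedge\neg F\wedge\ldots\wedge\neg F$, with enough copies, place its nodes in different copies and pair their ports as in the network.

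For a signal atom $P$, list the occurrences of $\neg P$ in the formulas of these nodes, and take as many copies of $\neg P\vee(P\wedge P)$. Pair the $P$ of $P\vee\neg P$ with the $\neg P$ of the first copy. In each copy, pair the first $P$ with the next occurrence on the list, and the second $P$ with the $\neg P$ of the next copy, if any. Do the dual for the occurrences of $P$.

Suppose an assignment to oliterals makes the conjunction true, with no pair having two true members. If the $P$ of $P\vee\neg P$ is true, then all listed occurrences of $\neg P$ are false, and we let $P$ be true. Otherwise all occurrences of $P$ in the nodes are false, and we let $P$ be false. By monotonicity, the formulas of the nodes stay true when their signal oliterals are given these values. So the network has a satisfying situation, which is impossible. By Fact \ref{known}(1), {\bf CL5} proves $E\vee F\vee\ldots\vee F$.
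\end{proof}

In particular, the number of copies needed in the first problem has no computable bound.

\begin{theorem}\label{thB}
The set of valid $(\neg,\wedge,\vee,\pst,\pcost)$-formulas is $\Pi^1_1$-complete. So is the set of valid $(\neg,\wedge,\vee,\sqcap,\sqcup,\pst,\pcost)$-formulas.
\end{theorem}

\begin{proof}
For hardness, take a program $\Pi$ that uses (I4), and form $\Theta_{\rm par}$ for $K=K(\Pi)'$. If $\Pi$ does not terminate, then $\neg\Theta_{\rm par}$ is not valid by Lemma \ref{lrob}. If it terminates, take a computable network with no satisfying situation. Let the machine place its nodes and $\omega$-nodes in different copies and synchronize the units that are mates in the network. Let it also synchronize each signal unit of $H$ and $G$ with its own copy of the opposite literal in $\pst P\vee\pst\neg P$.

Suppose $\Theta_{\rm par}$ is true. Let $P$ be true iff $\pst P$ is. Then every true signal unit of $H$ and $G$ is a literal true under this valuation. By monotonicity, the true wire units form a satisfying situation, which is impossible. So the machine is a solution.

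For the upper bound, let $\Theta$ contain no $\st,\cost$, and treat all of its atoms as wire atoms. There are countably many units, each with a single label. Call an admissible play {\em plain} iff the environment, apart from choices, makes exactly one move in each reached unit, namely its label. Call two opposite reached units {\em partners} iff the machine's first move in each is the label of the other. A unit has at most one partner, and in a plain play mates are partners. Call a machine {\em good} iff, in every plain play, it moves legally and no set of reached units without two partners makes $\Theta$ true. Plays and sets of units are countable objects, so the existence of a good machine is a $\Pi^1_1$ statement.

By Lemma \ref{lint}, every solution of $\neg\Theta$ is good. Conversely, let $\cal M$ be good. Simulate $\cal M$ against an imaginary environment that repeats the choices of the real one and puts the label in each reached unit. Repeat the choices of $\cal M$ in the real play, and synchronize two units as soon as they become partners. The two plays have the same choices, and the units true in the real play include no two partners. So $\Theta$ is false in the real play, and we have a solution.
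\end{proof}

\section{Branching recurrence with choices}\label{sbr}

What $\pcost X$ contributed above was a disjunction of infinitely many ports that the machine had to wire to different places. We now obtain the same effect from branching recurrence and choices, by a formula that we call a {\em race}.

A race has two {\em lanes} and a supply of {\em connectors}, each connector carrying one $X$. The environment makes a choice in every thread of each lane except $000\ldots$. The machine has to link the threads of the lanes to connectors. Whatever it does in thread $000\ldots$ is inherited by the nearby threads, where a choice has been made. Each lane will force the other to use at least as many connectors as it does itself, and one lane has a head start. So infinitely many connectors are needed.

\subsection{Races}

Let $K$ be an infinitary read-once kit, and $(Z,X)$ one of its sorts. Below, $i\in\{1,2\}$ and $i'=3-i$. Take fresh wire atoms $A_i,B_i,N_i,L_0,L_i$ and fresh signal atoms $S_i,U_i,V_i$, all private to this sort. Define
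\begin{align*}
\nm{Start}_1&=B_1\wedge(\neg V_1\vee A_1\vee\neg L_0),\qquad\quad \nm{Start}_2=B_2\wedge(\neg V_2\vee A_2),\\
\nm{Step}_i&=(V_i\wedge\neg A_i)\vee\neg B_i\vee\bigl(B_i\wedge((V_i\wedge A_i)\vee\neg L_i)\bigr),\\
\nm{Stop}_i&=\neg V_i\vee\neg A_i\vee\neg B_i,\\
\nm{Switch}_i&=\bigl((S_i\sqcup\neg S_i)\vee U_i\bigr)\wedge\bigl((\neg U_i\wedge(\neg S_i\vee V_i))\sqcap(\neg U_i\wedge(S_i\vee V_i))\bigr),\\
\nm{Lane}_i&=\nm{Switch}_i\wedge\bigl((\neg U_i\wedge\neg V_i)\vee(\nm{Start}_i\wedge\st\nm{Step}_i\wedge\nm{Stop}_i)\bigr),\\
\nm{Con}_0&=\st L_0\vee\neg V_1\vee X\vee N_2,\\
\nm{Con}_i&=\st L_i\vee\bigl((\neg V_i\vee X\vee N_{i'})\wedge(\neg U_i\vee\neg N_i)\bigr),\\
\nm{Race}&=(\neg U_1\vee\neg U_2)\wedge(\neg V_1\vee\neg V_2)\wedge\cost\nm{Lane}_1\wedge\cost\nm{Lane}_2\wedge\nm{Con}_0\wedge\st\nm{Con}_1\wedge\st\nm{Con}_2.
\end{align*}
The instances of $\nm{Step}_i$ are called {\bf steps}. The instances of $\nm{Con}_i$ are the {\bf connectors of type $i$}, and $\nm{Con}_0$ counts as a connector of type $1$. The units of $\neg L_0,\neg L_1,\neg L_2$ are {\bf links}. With $P$ ranging over all signal atoms, old and new, and with each sort having its own $\nm{Race}$, let
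\[
\Theta_{\rm br}=H\wedge\bigwedge_P\bigl(\st(P\wedge\st P)\vee\st(\neg P\wedge\st\neg P)\bigr)\wedge\st\Bigl(G\wedge\bigwedge_{(Z,X)}(\neg Z\vee\nm{Race})\Bigr).
\]

\subsection{The machine's side}

\begin{lemma}\label{lbrfrag}
If $K$ is fragile, then $\neg\Theta_{\rm br}$ is valid.
\end{lemma}

\begin{proof}
Replace by $\pst$ each $\st$ that is not applied directly to a literal, and call the result $\Theta'$. By Fact \ref{known}, working from the inside out, $\Theta_{\rm br}\rightarrow\Theta'$ is valid. So it suffices to solve $\neg\Theta'$. In $\Theta'$ every unit has at most one thread coordinate.

Take a computable network with no satisfying situation. The machine places its nodes and $\omega$-nodes in different copies, an $\omega$-node being represented by $\neg Z\vee\nm{Race}$. In each race it lists the connectors as $c_0=\nm{Con}_0,c_1,c_2,\ldots$, with types alternating $1,2,1,\ldots$. It treats the $X$ of $c_k$ as the $k$th $X$-port, and synchronizes the mates of the network. In each race it also does the following.
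\begin{itemize}
\item It synchronizes the positive $N$-unit of $c_k$ with the negative one of $c_{k+1}$.
\item It synchronizes, in all threads, $\neg L_0$ with $L_0$, and the link of the $j$th copy of $\nm{Step}_i$ with the $L_i$ of the $j$th copy of $\nm{Con}_i$.
\item In each lane it works in rounds $j=1,2,\ldots$. Call $\nm{Start}_i$ element $0$, and the $j$th step element $j$. Round $j$ concerns the threads not yet {\em stopped}. Where the environment has not yet made its choice, the machine synchronizes $A_i,B_i$ of element $j-1$ with $\neg A_i,\neg B_i$ of element $j$. Where it has, the machine synchronizes them with $\neg A_i,\neg B_i$ of $\nm{Stop}_i$, chooses the same side of $\sqcap$ as the environment chose of $\sqcup$, and declares the thread stopped. Each of these sets of threads is given by finitely many finite strings.
\end{itemize}
Finally, each signal oliteral of $H$, $G$ and the races, with its copy indices fixed, is given its own copy in the middle conjunct for its atom. It is synchronized with the plain opposite literal of that copy if it lies outside the lanes. If it lies in a lane, it is synchronized with the opposite literal under $\st$, in each thread as soon as it is reached there.

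Suppose $\Theta'$ is true. Let $P$ be true iff $\pst(P\wedge\st P)$ is. As in Theorem \ref{thB}, we may evaluate all signal units of $H$, $G$ and the races by this valuation. It suffices to show that in a true race some $X$ is true, for then the network has a satisfying situation.

Take a true thread in each lane. If the environment has made no choice in the thread of lane $i$, then $\nm{Switch}_i$ gives $U_i$. If it has, then the machine has chosen the same side, and $\nm{Switch}_i$ gives $\neg U_i$ and $V_i$. In both cases $\nm{Start}_i\wedge\pst\nm{Step}_i\wedge\nm{Stop}_i$ is true in the thread. By the first two conjuncts of $\nm{Race}$, exactly one of the two threads, say that of lane $i$, has a choice in it. So $V_i,U_{i'}$ are true and $U_i,V_{i'}$ are false.

The thread of lane $i'$ is never stopped. By induction on $j$, the positive $B_{i'}$ and the link of its $j$th step are true. So every copy of $\nm{Con}_{i'}$ has $\st L_{i'}$ false, and therefore has $\neg N_{i'}$ true.

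The thread of lane $i$ is stopped. If no link were true in it, then by induction $A_i$ and $B_i$ would be true in each element up to the one synchronized with $\nm{Stop}_i$, and $\nm{Stop}_i$ would be false. So some connector $c_k$ of type $i$ has its first disjunct false, and hence has $X$ or $N_{i'}$ true. The latter is excluded, since $\neg N_{i'}$ is true in $c_{k+1}$. So its $X$ is true.
\end{proof}

\subsection{The environment's side}

Fix any machine that moves legally, and consider the following labeling play of $\Theta_{\rm br}$. In both lanes of all races, for every $t\geq0$, the environment chooses the left side of $\sqcup$ at the string $0^t10$ and the right side at $0^t11$. Write $y_\infty$ for the thread $000\ldots$, and $y_t$ for $0^t1000\ldots$.

A {\bf race} $r$ now means the instance of $\nm{Race}$ for one sort in one thread of the last conjunct. Its {\bf senders} are its links and its positive units of $A_i,B_i,N_i,X$. Its other wire units are {\bf receivers}. For a set $\Sigma$ of senders of $r$, let $\Sigma^+$ consist of $\Sigma$ and all receivers of $r$ that have no mate in $\Sigma$. This set contains no two mates. Call $r$ {\bf free} iff it is made true by some valuation and some $\Sigma^+$ in which no $X$-unit has a mate. The {\bf $i$th valuation} makes $S_i,V_i,U_{i'}$ true and $U_i,V_{i'}$ false.

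\begin{lemma}\label{lrace}
If $r$ is not free, then it has infinitely many $X$-units $x$ with the following properties. The unit $x$ has a mate. There is a set $\Sigma_x$ of senders of $r$, with $x$ as its only $X$-unit, whose other members have no mates outside $r$, and such that $\Sigma_x^+$ makes $r$ true under the first valuation.
\end{lemma}

\begin{proof}
The {\em limit chain} of lane $i$ is the sequence $e_0,e_1,\ldots$ in thread $y_\infty$ defined as follows. Its element $e_0$ is $\nm{Start}_i$, and $e_{j+1}$ is the step of the same thread whose $\neg B_i$ is the mate of the $B_i$ of $e_j$, for as long as there is one. Let $\Lambda_i$ consist of the positive $B_i$-units of this chain and the links of its steps. Let ${\cal K}_i$ be the set of connectors of $r$ that contain a mate of a link in $\Lambda_i$.

If $V_i$ is false and the senders of lane $i$ in $\Sigma$ are those of $\Lambda_i$, then $\Sigma^+$ makes $\nm{Start}_i\wedge\st\nm{Step}_i\wedge\nm{Stop}_i$ true in $y_\infty$. Indeed, the steps on the chain have $B_i$ and their links, and the other steps have $\neg B_i$.

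\medskip\noindent{\em Step 1: the machine makes no choice in thread $y_\infty$ of either lane.}
Suppose it does in lane $i$. The choice is made at a finite address, so it holds in all threads beginning with $0^t1$, for large $t$. In some of these the environment has chosen the opposite side. Such a thread is true when $U_i,V_i$ are false and $S_i$ makes the literal chosen by the environment true. Treat lane $i'$ in the same way if the machine has chosen in its thread $y_\infty$ too. Otherwise use $y_\infty$ there, with $U_{i'}$ true, $V_{i'}$ false and $\Sigma=\Lambda_{i'}$. All connectors are true, since $V_1,V_2$ are false and all negative $N$-units are in $\Sigma^+$. So $r$ is free, a contradiction.

\medskip
In Steps 2 and 3, fix $i$ and use the $i$th valuation. The senders of lane $i'$ in $\Sigma$ will be those of $\Lambda_{i'}$. Then lane $i'$ is true in $y_\infty$, and $\nm{Switch}_i$ is true in every $y_t$, whatever the machine has chosen there. A connector of type $i'$ is true unless it belongs to ${\cal K}_{i'}$ and its $\neg N_{i'}$ has a mate in $\Sigma$. A connector of type $i$ is true if no link in $\Sigma$ has a mate in it, and also if its $X$ or its $N_{i'}$ is in $\Sigma$.

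\medskip\noindent{\em Step 2: the chains in the threads $y_t$ end in $\nm{Stop}_i$.}
The {\em $t$-chain} of lane $i$ is the sequence $e^t_0,e^t_1,\ldots$ in thread $y_t$ defined as follows. Its element $e^t_0$ is $\nm{Start}_i$, and $e^t_{j+1}$ is the step or the $\nm{Stop}_i$ of that thread whose $\neg A_i,\neg B_i$ are the mates of the $A_i,B_i$ of $e^t_j$, for as long as there is one. Suppose it does not end in $\nm{Stop}_i$. Put into $\Sigma$ the positive $A_i$- and $B_i$-units of all its elements. These elements become true. Every other step of the thread, and $\nm{Stop}_i$, keeps $\neg A_i$ or $\neg B_i$, and is true as well. No link of lane $i$ has been used, so all connectors are true and $r$ is free. This is a contradiction.

\medskip\noindent{\em Step 3: connectors linked to the $t$-chains.}
Let $e$ be an element of a $t$-chain that has a link. Let $\Sigma(e)$ consist of $\Lambda_{i'}$, the positive $A_i$- and $B_i$-units of the elements before $e$, and the positive $B_i$ and the link of $e$. Then lane $i$ is true in $y_t$, since the element after $e$ keeps $\neg A_i$. As $r$ is not free, the link of $e$ has a mate in a connector $c$ of $r$. Let ${\cal R}_i$ be the set of all connectors obtained in this way, for all $t$ and $e$. Note that $\nm{Con}_0\in{\cal R}_1$, because of the link in $\nm{Start}_1$.

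Adding to $\Sigma(e)$ the $X$ of $c$ makes $r$ true, so this unit has a mate. Adding instead the $N_{i'}$ of $c$ makes $r$ true unless this unit has its mate in a member of ${\cal K}_{i'}$. So it does have its mate there. Different $c$ lead to different members, whence
\begin{equation}\label{eqinj}
|{\cal R}_1|\leq|{\cal K}_2|\qquad\mbox{and}\qquad|{\cal R}_2|\leq|{\cal K}_1|.
\end{equation}

\medskip\noindent{\em Step 4: passing to the limit.}
We show by induction that each element $e_j$ of the limit chain of lane $i$ is the limit of $e^t_j$ as $t\rightarrow\infty$. This is clear for $j=0$. Suppose it holds for $j$, and the $B_i$ of $e_j$ has a mate $b$. For large $t$, the $B_i$ of $e^t_j$ has its mate in $e^t_{j+1}$ by Step 2. These mates converge to $b$ by Lemma \ref{llab}. So $b$ lies in $r$, in thread $y_\infty$ of lane $i$. If $b$ belongs to a step, that step is $e_{j+1}$ and is the limit of $e^t_{j+1}$.

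In the same way, if the link of a step $e_j$ has a mate, then this mate is the limit of the mates of the links of $e^t_j$. By Step 3 those lie in members of ${\cal R}_i$ other than $\nm{Con}_0$. We conclude that no member of $\Lambda_i$ has a mate outside $r$, and that ${\cal K}_i$ is contained in the closure of ${\cal R}_i\setminus\{\nm{Con}_0\}$. Here connectors are identified with threads of $\st\nm{Con}_i$.

\medskip\noindent{\em Step 5: counting.}
Suppose ${\cal R}_1$ is finite. Finite sets are closed, so $|{\cal K}_1|<|{\cal R}_1|$. By (\ref{eqinj}), ${\cal R}_2$ is then finite, and so $|{\cal K}_2|\leq|{\cal R}_2|$. Thus
\[|{\cal R}_1|\leq|{\cal K}_2|\leq|{\cal R}_2|\leq|{\cal K}_1|<|{\cal R}_1|,\]
which is impossible. So ${\cal R}_1$ is infinite. For $c\in{\cal R}_1$, obtained from an element $e$, let $x$ be the $X$ of $c$ and let $\Sigma_x=\Sigma(e)\cup\{x\}$. Steps 2--4 give the required properties.
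\end{proof}

\begin{lemma}\label{lbrrob}
If $K$ is robust, then $\neg\Theta_{\rm br}$ is not valid.
\end{lemma}

\begin{proof}
Suppose the machine in the above play is a solution. Build a network for $K$ as follows. Its nodes are $H$ and the instances of the parts in all threads of $G$. Each race $r$ gives an $\omega$-node, whose port $\neg Z$ is the unit next to $r$. If $r$ is not free, the $X$-ports of this $\omega$-node are a countably infinite set of the units provided by Lemma \ref{lrace}. If $r$ is free, they are new ports without mates. Apart from these, two ports are mates iff they are mates in the play.

Take a tame satisfying situation. Give the old signal atoms a valuation corresponding to its mode, and take all claimed ports of nodes and all claimed $\neg Z$-ports. It remains to make the races of the active $\omega$-nodes true. Different sorts have different atoms, so we treat each sort separately.

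If an active race is free, then by tameness it is the only active race of its sort. Use the valuation and the set $\Sigma^+$ that witness its freeness. The only units in this set whose atom occurs outside the races of this sort are $X$-units, and they have no mates.

Otherwise use the first valuation. For each active race, pick a claimed $X$-port $x$ and add $\Sigma_x^+$. The mate of $x$ is not claimed. Sets added for different races contain no two mates, because one of two such mates would be a sender other than $x$, and those have no mates outside their own race.

The middle conjuncts of $\Theta_{\rm br}$ are true under every valuation. So we have made $\Theta_{\rm br}$ true by a set of units containing no two mates, contrary to Lemma \ref{lint}.
\end{proof}

\begin{theorem}\label{thC}
The set of valid $(\neg,\wedge,\vee,\sqcap,\sqcup,\st,\cost)$-formulas is $\Pi^1_1$-hard.
\end{theorem}

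\begin{proof}
Given a program $\Pi$ that uses (I4), form $\Theta_{\rm br}$ for the kit $K(\Pi)'$. By Lemmas \ref{lprog}, \ref{lshare}, \ref{lbrfrag} and \ref{lbrrob}, $\neg\Theta_{\rm br}$ is valid iff $\Pi$ terminates.
\end{proof}

\begin{theorem}\label{thD}
Add to $\neg,\wedge,\vee$ any selection of the pairs $(\sqcap,\sqcup)$, $(\st,\cost)$ and $(\pst,\pcost)$. The set of valid formulas of the resulting language is decidable iff the language has no recurrence. It is recursively axiomatizable iff the language is contained in that of {\bf CL15} or in that of {\bf CL18}. In all other cases it is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
The recurrence-free languages are decidable by the completeness theorem for {\bf CL2} \cite{CL2}, in which proof search is finite. The language of {\bf CL15} is covered by Fact \ref{known}(2) and Theorem \ref{thA}. Every other language contains either $\pst,\pcost$ or all of $\sqcap,\sqcup,\st,\cost$, so Theorem \ref{thB} or Theorem \ref{thC} applies.
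\end{proof}

\section{What remains?}

The lower bounds carry over to every larger language of CL, with elementary atoms, quantifiers or further connectives. So uniform validity in CL as a whole has no recursive axiomatization, and complete calculi beyond {\bf CL15} and {\bf CL18} will have to restrict the way the operators are combined, or else use infinitary rules. In $\Theta_{\rm br}$ the choice connectives stand inside two nested recurrences. It would be interesting to know which restrictions on such nesting restore axiomatizability.

We have not found the exact complexity of the three fragments in which branching recurrence is combined with choice or parallel recurrence. The upper bound in Theorem \ref{thB} depends on there being only countably many units, and we do not know whether these fragments are in $\Pi^1_1$. Nor have we treated countable branching recurrence, or the weaker notion of validity in which the machine may depend on the interpretation.

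\end{document}
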